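\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}^+}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\spinc}{\mathrm{spin}^c}
\newcommand{\Char}{\mathrm{Char}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\mCP}{\overline{\mathbb{CP}}{}^2}

\begin{document}

\title{Planar Open Books on Plumbed 3-Manifolds: a Degree Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karakurt proved that if the boundary of a negative definite Stein plumbing with at most one bad vertex is planar, then its Heegaard Floer homology has rank one in the degree of the correction term, and the contact invariant lies in that degree. We prove this in one paragraph by comparing degrees of cobordism maps. No combinatorial model of the Floer homology is used. The only fact needed about the plumbing is that its cobordism maps have no common kernel, and we derive this from the surgery triangle. We also give a short proof that Karakurt's invariant $\sigma$ takes every negative integer value.
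\end{abstract}

\maketitle

\section{Introduction}

By the work of Giroux \cite{Gi}, every contact structure on a closed oriented $3$-manifold is supported by an open book. It is called \emph{planar} when the pages can be taken to have genus zero. Etnyre \cite{Et} gave the first non-planar examples by studying symplectic fillings. Soon afterwards Ozsv\'ath, Stipsicz and Szab\'o found an obstruction in terms of the contact invariant $c^+(\xi)\in HF^+(-Y)$ of \cite{OS4}.

\begin{theo}[Theorem 1.2 in \cite{OSS}]\label{oss}
If $(Y,\xi)$ is planar, then $c^+(\xi)$ is in the image of $U^k$ for every $k\geq 0$.
\end{theo}

Karakurt \cite{K} turned this into a numerical test for plumbed manifolds. Let $G$ be a negative definite plumbing tree with at most one bad vertex. Here a vertex $v$ is \emph{bad} if its weight and valence satisfy $m(v)+\val(v)>0$. Write $X(G)$ for the plumbed $4$-manifold and $Y(G)$ for its boundary. The first Chern class identifies the $\spinc$ structures on $X(G)$ with the set $\Char(G)$ of characteristic vectors. Removing a ball from $X(G)$, we get for each $L\in\Char(G)$ a cobordism map
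$$F_L:HF^+(-Y(G))\to HF^+(S^3)=\T=\F[U,U^{-1}]/U\F[U],$$
where $\F=\Z/2\Z$. The first result of \cite{K} locates the contact invariant by means of these maps.

\begin{prop}[Proposition 1.2 in \cite{K}]\label{repr}
Suppose that $\xi$ is induced on $Y(G)$ by a Stein structure $J$ on $X(G)$. Then $c^+(\xi)$ is the dual of $c_1(J)$. That is, it is the unique class $a$ with $F_{c_1(J)}(a)=1$ and $F_L(a)=0$ for all other $L$.
\end{prop}

The main theorem of \cite{K} is the following, stated here in contrapositive form.

\begin{theo}[Theorem 1.4 in \cite{K}]\label{main}
With $G$, $J$ and $\xi$ as above, let $\ft$ be the $\spinc$ structure of $\xi$ and let $d=d(-Y(G),\ft)$ be the correction term. If $\xi$ is planar, then
$$d_3(\xi)=-d-\tfrac12\qquad\text{and}\qquad \mathrm{rank}\,HF^+_d(-Y(G),\ft)=1.$$
\end{theo}

The first equality is also a case of Corollary 1.7 in \cite{OSS}, so the substance is in the second. The proof in \cite{K} starts from the isomorphism of \cite{OS1} between $HF^+(-Y(G))$ and a combinatorial module. It passes to the dual of that module, lists the generators of $\mathrm{Ker}(U)$ by the full path algorithm, and computes the $U$-action from relations among them. Later work on the position of the contact invariant, by Karakurt and \"Ozt\"urk \cite{KO} and by Bodn\'ar and Plamenevskaya \cite{BP}, uses N\'emethi's graded roots \cite{N}.

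Our proof needs none of these structures. If $\xi$ is planar, then $c^+(\xi)$ is the bottom of the tower. A map $F_L$ that kills the bottom of the tower must send degree $d$ to a negative degree, so it kills \emph{everything} in degree $d$. Hence only one map survives in degree $d$, and its target there is $\F$. To finish, we only have to know that the maps $F_L$ have no common kernel.

This last fact is the injective half of the isomorphism of \cite{OS1}. A reader who accepts the results quoted in \cite{K} can therefore skip the proof in Section \ref{kernel}. We include that proof so that Theorem \ref{main} rests only on Theorem \ref{oss}, Plamenevskaya's theorem \cite{P} and general properties of Heegaard Floer homology.

\begin{rem}
The ingredients have the following origins. Theorem \ref{oss} was first combined with Plamenevskaya's theorem in Corollary 1.5 of \cite{OSS}. The comparison of degrees is the one behind the correction term inequality, Theorem 9.6 in \cite{OS2}. The induction in Section \ref{kernel} is adapted from Section 2 of \cite{OS1}; by following only the common kernel, we avoid the adjunction relations and the count of short vectors used there. The idea of using the maps $F_L$ without the full isomorphism appears in \cite{BP}. What we add is the observation that degrees alone give the rank.
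\end{rem}

Karakurt also introduced the invariant
$$\sigma(Y,\xi)=-\sup\{k: c^+(\xi)\in \mathrm{Im}(U^k)\},$$
which is monotone under Stein cobordisms.

\begin{theo}[Theorem 1.6 in \cite{K}]\label{nesigma}
The invariant $\sigma$ takes every negative integer value.
\end{theo}

The proof in \cite{K} uses a computation of $HF^+$ for a family of Brieskorn spheres and a sequence of blow-ups, and the one in \cite{KO} uses graded roots. We choose examples for which it is enough to evaluate one quadratic polynomial. This part, unlike Theorem \ref{main}, does use the isomorphism of \cite{OS1}.

Section \ref{homology} lists the general facts that we quote. Section \ref{kernel} treats the common kernel, and Section \ref{mainsec} contains the proofs of Proposition \ref{repr} and Theorem \ref{main}. In Section \ref{planar} we revisit the main example of \cite{K}, and in Section \ref{sigmasec} we prove Theorem \ref{nesigma}.

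\section{Heegaard Floer homology and the contact invariant}\label{homology}

All Floer groups have coefficients in $\F$. In this section $G$ is any negative definite forest. For a disconnected graph $X(G)$ is a boundary sum, and for the empty graph it is $B^4$. The element $1\in\T$ has degree zero, and $\T$ vanishes in negative degrees. We use the following standard facts.

\begin{enumerate}
\item For each $\spinc$ structure $\ft$, the submodule $\bigcap_k \mathrm{Im}(U^k)$ of $HF^+(-Y(G),\ft)$ is the image of $HF^\infty$. It is a copy of $\T$, called the \emph{tower}, whose bottom element has degree $d(-Y(G),\ft)$ \cite{OS2}.

\item The map $F_L$ commutes with $U$, vanishes on the summands other than that of $L|_{Y(G)}$, and shifts degrees by $(L^2+|G|)/4$ \cite{OS5}. In particular, for a given class $a$, only finitely many $F_L(a)$ are non-zero.

\item The map $F_L$ takes the tower of $L|_{Y(G)}$ onto $\T$. Indeed, the cobordism is negative definite with $b_1=0$, so it induces an isomorphism on $HF^\infty$ (proof of Theorem 9.6 in \cite{OS2}).

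\item (Blow-up formula \cite{OS5}.) The extension of $L$ to $X(G)\#\mCP$ with value $2j+1$ on the exceptional sphere induces the map $U^{j(j+1)/2}F_L$.

\item If $\xi$ has $\spinc$ structure $\ft$, then $c^+(\xi)$ lies in $HF^+(-Y(G),\ft)$, has degree $-d_3(\xi)-1/2$, and is killed by $U$ \cite{OS4}.
\end{enumerate}

As in \cite{K}, the Stein structure enters through a theorem of Plamenevskaya. For the version with arbitrary $L$, see also Remark 2.14 in \cite{Gh}.

\begin{theo}[Theorem 4 in \cite{P}]\label{plam}
Let $\xi$ be induced by a Stein structure $J$ on $X(G)$, and put $K=c_1(J)$. Then $F_K(c^+(\xi))=1$, and $F_L(c^+(\xi))=0$ for every $L\neq K$.
\end{theo}

\section{The common kernel}\label{kernel}

Write $H(G)=HF^+(-Y(G))$ and $N(G)=\bigcap_{L}\mathrm{Ker}(F_L)\subset H(G)$.

\begin{prop}[cf.\ Theorem 2.1 in \cite{OS1}]\label{inj}
If $G$ is a negative definite forest with at most one bad vertex, then $N(G)=0$.
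\end{prop}

Fix a vertex $v$. Let $G_+$ be obtained from $G$ by raising $m(v)$ by one, and assume that $G_+$ is negative definite. The surgery triangle \cite{OS3} reads
$$H(G_+)\xrightarrow{\ A\ }H(G)\xrightarrow{\ B\ }H(G-v)\xrightarrow{\ C\ }H(G_+).$$
Each map is the sum over all $\spinc$ structures of the maps of a $2$-handle cobordism; compare Proposition 2.8 in \cite{OS1}. The handle for $B$ is that of $v$. The handle for $A$ is attached along a $(-1)$-framed meridian of $v$, and it turns $X(G)$ into $X(G_+)\#\mCP$. The cobordism for $C$ has $b_2^+=1$, so it induces zero on $HF^\infty$ (Lemma 8.2 in \cite{OS5}) and $C$ kills the towers.

\begin{lemm}\label{step}
Suppose that $N(G-v)=0$ and that $U$ is onto on $H(G-v)$. Then $C=0$ and $N(G_+)\cong N(G)$.
\end{lemm}

\begin{proof}
The group $H(G-v)$ is a sum of towers, so $C=0$ and $A$ is injective. By the composition law \cite{OS5}, for $M\in\Char(G-v)$ the map $F_M\circ B$ is the sum of the $F_L$ over the extensions $L$ of $M$. Thus $B(N(G))\subset N(G-v)=0$, and $N(G)\subset\mathrm{Im}(A)$. It remains to show that $A(a)\in N(G)$ if and only if $a\in N(G_+)$.

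Identify the vertices of $G$ and $G_+$, and let $v^*$ be the covector that is $1$ on $v$ and $0$ on the other vertices. If $e$ is the class of the meridional handle, then the vertex $v$ of $G_+$ represents $v+e$. So the composition law and (4) give, for $L\in\Char(G)$,
\begin{equation}\label{eqA}
F_L(A(a))=\sum_{j\in\Z}U^{j(j+1)/2}\,F_{L+(2j+1)v^*}(a).
\end{equation}
This vanishes if $a\in N(G_+)$. If $a\notin N(G_+)$, take the largest $k$ such that $U^kF_M(a)\neq0$ for some $M\in\Char(G_+)$, and take such an $M$ with $\langle M,v\rangle$ largest. Both choices are possible by (2). Put $L=M+v^*$ and multiply \eqref{eqA} by $U^k$. Only the terms $j=-1,0$ can remain, so
$$U^kF_L(A(a))=U^kF_M(a)+U^kF_{M+2v^*}(a)=U^kF_M(a)\neq0 .$$
Hence $A(a)\notin N(G)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inj}]
First let $G$ have no bad vertex. We show by induction on $-\sum_u m(u)$ that $N(G)=0$ and that $U$ is onto on $H(G)$. This is clear for the empty graph.

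If some vertex of valence at most one has weight $-1$, blow it down. This creates no bad vertex, and by (4) it changes neither $H$ nor $N$. Otherwise let $v$ be any vertex of valence at most one. Neither $G-v$ nor $G_+$ has a bad vertex. The form of $G_+$ is given by
$$-x\cdot x=\sum_{\text{edges }uw}(x_u-x_w)^2-\sum_u\big(m(u)+\val(u)\big)x_u^2 .$$
It is definite because each component of $G_+$ has a vertex with $m(u)+\val(u)<0$, namely an isolated vertex or a leaf other than $v$. By induction and Lemma \ref{step}, $N(G)\cong N(G_+)=0$. Since $C=0$, the module $H(G)$ is an extension of two modules on which $U$ is onto. So $U$ is onto on $H(G)$, and the induction is complete.

Now let $v$ be the only bad vertex of $G$. Then $G-v$ has none, so by Lemma \ref{step} lowering $m(v)$ does not change $N(G)$. Lower it until $v$ is no longer bad.
\end{proof}

\section{Main theorem}\label{mainsec}

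\begin{proof}[Proof of Proposition \ref{repr}]
The class $c^+(\xi)$ has the stated images by Theorem \ref{plam}, and they determine it by Proposition \ref{inj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $c=c^+(\xi)$ and $K=c_1(J)$. The class $c$ is non-zero by Theorem \ref{plam}, is killed by $U$, and lies in the tower by Theorem \ref{oss}. So it is the bottom of the tower, and $d=\deg c=-d_3(\xi)-1/2$. Let $L\neq K$ restrict to $\ft$. By (3), some homogeneous element $b$ of the tower has $F_L(b)=1$. Since $F_L(c)=0$, we have $b\neq c$, and so $\deg b>d$. Thus $F_L$ sends degree $d$ to a negative degree, and it vanishes on all of $HF^+_d(-Y(G),\ft)$. The maps $F_L$ with $L|_{Y(G)}\neq\ft$ vanish there too. By Proposition \ref{inj}, the one remaining map
$$F_K:HF^+_d(-Y(G),\ft)\to HF_0^+(S^3)=\F$$
is injective. It sends $c$ to $1$, so the rank is one.
\end{proof}

\begin{rem}
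The hypothesis on bad vertices was used only to know that $N(G)$ vanishes in degree $d$. So the same proof works for two bad vertices, by Theorem 2.2 in \cite{OS1}, and for almost rational graphs, by Theorem 8.3 in \cite{N}.

It was suggested in \cite{K} that the theorem might hold for all rational homology spheres. The examples of \cite{KOU} show that it does not. They are contractible manifolds with two Stein structures, one with planar boundary and one whose contact invariant is outside the tower. Both invariants are non-zero of degree $0=d$, so the rank in that degree is at least two.
\end{rem}

\section{Planar obstruction}\label{planar}

The comparison of degrees can be applied to examples directly. For $K=c_1(J)$ and $x\in H_2(X(G),\Z)$, put
$$\chi(x)=-\tfrac12\big(\langle K,x\rangle+x\cdot x\big),$$
as in \cite{N}. The vectors that restrict to $\ft$ are the $K+2\PD(x)$. By (2),
\begin{equation}\label{degree}
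\deg F_{K+2\PD(x)}=\deg F_K-2\chi(x).
\end{equation}
In the proof of Theorem \ref{main} we saw, without using Proposition \ref{inj}, that planarity makes this degree smaller than $\deg F_K=-d$ when $x\neq0$. This gives the following.

\begin{cor}\label{test}
Let $G$ be any negative definite tree. If a Stein structure on $X(G)$ has planar boundary, then $\chi(x)>0$ for all $x\neq0$.
\end{cor}

We do not claim this inequality as new. It can also be extracted from the description of planar fillings by Ghiggini, Golla and Plamenevskaya \cite{GGP}, which rests on holomorphic curves.

\begin{exam}
Example 6.4 in \cite{K} is the star with center $v_0$ of weight $-4$, leaves $v_1,\dots,v_6$ of weight $-2$, and a leaf $v_7$ of weight $-3$. The four Stein structures with $K=[\pm2,0,\dots,0,\pm1]$ are shown there to have non-planar boundary, after running the algorithm on $768$ vectors. Instead, take $x=\pm(2v_0+v_1+\dots+v_6)$, with the sign chosen so that $\langle K,x\rangle=4$. Then $x\cdot x=-16-12+24=-4$. So $\chi(x)=0$, and Corollary \ref{test} applies.
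\end{exam}

\section{Calculation of $\sigma$}\label{sigmasec}

Let $G$, $J$ and $\xi$ be as in Theorem \ref{main}. Call two points of $H_2(X(G),\Z)$ \emph{adjacent} if they differ by $\pm v$ for a vertex $v$, and put $S_k=\{x:\chi(x)\leq k\}$. We now use the full theorem of Ozsv\'ath and Szab\'o.

\begin{theo}[Theorem 2.1 in \cite{OS1}]\label{full}
The rule $\phi_a(x)=F_{K+2\PD(x)}(a)$ identifies $HF^+(-Y(G),\ft)$ with the finitely supported functions $\phi:H_2(X(G),\Z)\to\T$ such that $\phi(x)=U^{\chi(x)-\chi(x')}\phi(x')$ whenever $x,x'$ are adjacent and $\chi(x)\geq\chi(x')$.
\end{theo}

The next lemma reads this in terms of sublevel sets, following Proposition 4.7 in \cite{N}; see also \cite{KO,BP}.

\begin{lemm}\label{path}
For $k\geq0$, the class $c^+(\xi)$ lies in $\mathrm{Im}(U^k)$ if and only if no path of adjacent points in $S_k$ joins $0$ to another point of $S_0$.
\end{lemm}

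\begin{proof}
It suffices to consider classes $a$ of degree $\deg c^+(\xi)+2k$. By \eqref{degree}, these are the classes for which $\phi_a$ vanishes outside $S_k$ and equals $f(x)U^{\chi(x)-k}$ on $S_k$, for some $f:S_k\to\F$. By Theorem \ref{full}, the functions $f$ that occur are exactly those that are constant along paths in $S_k$. By Proposition \ref{repr}, $U^ka=c^+(\xi)$ means that $f(0)=1$ and that $f$ vanishes on the rest of $S_0$.
\end{proof}

For $h\geq1$, let $G_h$ be the star with center $v_0$ of weight $-2h$ and leaves $v_1,\dots,v_{4h}$ of weight $-3$. It is negative definite since $4h/3<2h$, and only its center is bad. Realize the center by a Legendrian unknot with $(tb,\mathrm{rot})=(1-2h,0)$, and each leaf by one with $(tb,\mathrm{rot})=(-2,1)$. By \cite{El,Go}, this gives a Stein structure with $K=[0,1,\dots,1]$. Let $\xi_h$ be the induced contact structure. The following implies Theorem \ref{nesigma}.

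\begin{theo}
$\sigma(Y(G_h),\xi_h)=1-h$.
\end{theo}

\begin{proof}
For $x=tv_0+\sum y_iv_i$ we have
$$\chi(x)=ht^2+\tfrac12\sum_{i=1}^{4h}y_i(3y_i-1-2t).$$
If $t=\pm1$, every term of the sum is non-negative, so $\chi(x)\geq h$. Hence a path from $0$ in $S_{h-1}$ stays in the hyperplane $t=0$. There $\chi$ is positive except at $0$. By Lemma \ref{path}, $c^+(\xi_h)\in\mathrm{Im}(U^{h-1})$.

Next, start at $0$ and add $v_0,v_1,\dots,v_{4h},v_0$ in turn. The values of $\chi$ along this path are $0,h,\dots,h,0$. By Lemma \ref{path}, $c^+(\xi_h)\notin\mathrm{Im}(U^h)$.
\end{proof}

\begin{thebibliography}{GGP}

\bibitem[BP]{BP} J. Bodn\'ar and O. Plamenevskaya, \emph{Heegaard Floer invariants of contact structures on links of surface singularities}, arXiv:1809.10843.

\bibitem[El]{El} Y. Eliashberg, \emph{Topological characterization of Stein manifolds of dimension $>2$}, Internat. J. Math. \textbf{1} (1990), 29--46.

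\bibitem[Et]{Et} J. Etnyre, \emph{Planar open book decompositions and contact structures}, Int. Math. Res. Not. (2004), 4255--4267.

\bibitem[Gh]{Gh} P. Ghiggini, \emph{Ozsv\'ath-Szab\'o invariants and fillability of contact structures}, Math. Z. \textbf{253} (2006), 159--175.

\bibitem[GGP]{GGP} P. Ghiggini, M. Golla and O. Plamenevskaya, \emph{Surface singularities and planar contact structures}, arXiv:1708.04108.

\bibitem[Gi]{Gi} E. Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proceedings of the ICM (Beijing, 2002), Vol. II, 405--414.

\bibitem[Go]{Go} R. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. \textbf{148} (1998), 619--693.

\bibitem[K]{K} \c{C}. Karakurt, \emph{Contact structures on plumbed 3-manifolds}, Kyoto J. Math. \textbf{54} (2014), 271--294. Statement numbers refer to arXiv:0910.3965.

\bibitem[KOU]{KOU} \c{C}. Karakurt, T. Oba and T. Ukida, \emph{Planar Lefschetz fibrations and Stein structures with distinct Ozsv\'ath-Szab\'o invariants on corks}, arXiv:1607.07661.

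\bibitem[KO]{KO} \c{C}. Karakurt and F. \"Ozt\"urk, \emph{Contact structures on AR-singularity links}, arXiv:1702.06371.

\bibitem[N]{N} A. N\'emethi, \emph{On the Ozsv\'ath-Szab\'o invariant of negative definite plumbed 3-manifolds}, Geom. Topol. \textbf{9} (2005), 991--1042.

\bibitem[OSS]{OSS} P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, \emph{Planar open books and Floer homology}, Int. Math. Res. Not. (2005), 3385--3401.

\bibitem[OS1]{OS1} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Floer homology of plumbed three-manifolds}, Geom. Topol. \textbf{7} (2003), 185--224.

\bibitem[OS2]{OS2} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

\bibitem[OS3]{OS3} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. \textbf{159} (2004), 1159--1245.

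\bibitem[OS4]{OS4} P. Ozsv\'ath and Z. Szab\'o, \emph{Heegaard Floer homology and contact structures}, Duke Math. J. \textbf{129} (2005), 39--61.

\bibitem[OS5]{OS5} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006), 326--400.

\bibitem[P]{P} O. Plamenevskaya, \emph{Contact structures with distinct Heegaard Floer invariants}, Math. Res. Lett. \textbf{11} (2004), 547--561.

\end{thebibliography}

\end{document}
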